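\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\D}{\mathbf{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rp}{^{\perp_{>0}}}
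\newcommand{\lp}{{}^{\perp_{>0}}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}_A}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\cf}{cf}

\title{On Bongartz completions of large presilting complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over a commutative noetherian ring containing a field, every bounded complex of projective modules having no positive extensions with coproducts of its own copies is a direct summand of a silting complex of the same length. We prove the dual statement for cosilting complexes, and deduce that Bongartz's lemma holds for all modules of projective dimension at most $n$ over such a ring precisely when it satisfies Serre's condition $(S_n)$. Both completion theorems fail over $\ZZ[x_1,\ldots,x_6]$. Finally, two-term presilting complexes can be completed over every noetherian ring, while an $18$-dimensional algebra has a pretilting module which is not a direct summand of any silting complex, compact or not.
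\end{abstract}

\maketitle

\section*{Introduction}

A tilting module is defined by three axioms: finite projective dimension, self-orthogonality, and a generation condition. One of the oldest questions of the theory is whether the first two axioms already describe the direct summands of tilting modules. Bongartz \cite{Bo} proved this for finite-dimensional modules of projective dimension at most one over a finite-dimensional algebra. Among finite-dimensional modules the statement fails in higher projective dimension, as shown by Rickard and Schofield \cite{RS}, and its analogue for compact silting complexes fails as well \cite{LZ}.

Infinitely generated complements improve the situation. Colpi and Trlifaj \cite{CT} extended Bongartz's construction to arbitrary rings. Angeleri H\"ugel and Coelho \cite{AC} gave a criterion for the existence of a complement, and showed that finitely generated partial tilting modules over Artin algebras always have one; see also Krause and Solberg \cite{KS}. Silting versions can be found in \cite{AMV,APV}. These constructions start from a class of objects orthogonal to the given one and closed under coproducts, and they apply directly when the whole orthogonal class is closed under coproducts. This is automatic for compact objects, but it fails already for the summand $\mathbb{Q}$ of the tilting group $\mathbb{Q}\oplus\mathbb{Q}/\ZZ$.

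In this paper we study the completion problem with no closure assumption. We call a bounded complex $\Sigma$ of projective $A$-modules \emph{presilting} if
$$\Hom_{\D(A)}(\Sigma,\Sigma^{(\varkappa)}[i])=0\quad\text{for all $i>0$ and all cardinals $\varkappa$},$$
and we define \emph{precosilting} complexes dually. Presilting complexes arise, for example, as the presentations of $n$-silting modules. Hrbek, Hu and Zhu \cite{HHZ} recently showed that over a commutative noetherian ring such presentations generate the derived category, and so fall under the classification of silting complexes by monotone perversities \cite{APST,AH21,HN}. That classification does not address complexes which fail to generate.

Our main result, Theorem~\ref{main}, says that \emph{over a commutative noetherian ring containing a field, every presilting complex is a direct summand of a silting complex, and every precosilting complex is a direct summand of a cosilting complex}. The completion has the same length, and its perversity is given by an explicit formula. Up to equivalence, these complexes are then determined by the degrees in which their fibres are concentrated (Corollary~\ref{fibres}). For modules, we show in Theorem~\ref{modules} that the first two axioms describe the summands of $n$-tilting modules if and only if the ring satisfies $(S_n)$. In particular, over a polynomial ring $k[x_1,\ldots,x_d]$, a module $T$ is a direct summand of a tilting module exactly when $\Ext^i(T,T^{(\varkappa)})=0$ for all $i>0$ and all $\varkappa$.

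The hypothesis on the field cannot be dropped: by Theorem~\ref{mixed}, \emph{both completion statements are false over $\ZZ[x_1,\ldots,x_6]$}. The examples come from Reisner's ideal, whose top local cohomology is killed by $2$, as observed by Datta, Switala and Zhang \cite{DSZ}; compare the faithfulness results of Hochster and Jeffries \cite{HJ} in prime characteristic. Nor can one drop the noetherian property (Example~\ref{valuation}) or commutativity. Two-term presilting complexes can be completed over all noetherian rings (Proposition~\ref{twoterm}), but Theorem~\ref{algebra} gives a counterexample over a finite-dimensional algebra of global dimension two.

The proof of Theorem~\ref{main} has two parts. First, self-orthogonality extends to definable closures. For presilting complexes this holds over any ring (Theorem~\ref{definable}), by the methods which \v{S}\v{t}ov\'{\i}\v{c}ek--Trlifaj \cite{ST} and Bazzoni--Herbera \cite{BH} developed for tilting modules. For precosilting complexes over a commutative noetherian ring we combine a counting argument of Bazzoni \cite{Ba} and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{St} with noetherian induction, and obtain that all of them are pure-injective (Theorem~\ref{pureinj}). Second, a self-orthogonal complex has no infinitesimal deformations, so its two pullbacks to an infinitesimal neighbourhood of the diagonal are isomorphic, as for a crystal in the sense of Grothendieck. In the presence of a field, this forces enough injective modules into the definable closure (Proposition~\ref{key}).

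\section{Preliminaries}

\subsection{Basic notation}
Let $A$ be an associative ring with unit. Modules are left modules, $\D(A)$ is their derived category, and $\D^{\leq m}$, $\D^{\geq m}$ are the classes of the standard t-structure. An undecorated $\Hom$ is taken in the derived category. We put $X^+=\Hom_\ZZ(X,\mathbb{Q}/\ZZ)$, and write $\Add(X)$ and $\Prod(X)$ for the summands of coproducts and of products of copies of $X$. Further,
$$X\rp=\{Y\mid \Hom(X,Y[i])=0~\forall i>0\},\quad \lp X=\{Y\mid \Hom(Y,X[i])=0~\forall i>0\}.$$
If $X$ is a bounded complex of projectives, or $Y$ is a bounded complex of injectives, then $\Hom(X,Y[1])$ is the group $\Ext^1(X,Y)$ of the abelian category of complexes. We may therefore use Eklof's Lemma \cite{GT}, by which the vanishing of $\Ext^1(-,Y)$ passes to transfinite extensions.

\subsection{Presilting and precosilting complexes}
\begin{definition}
A bounded complex $\Sigma$ of projective modules is \emph{presilting} if $\Add(\Sigma)\subseteq\Sigma\rp$. It is \emph{$(n+1)$-term} if it lies in degrees $-n,\ldots,0$. A bounded complex $\Omega$ of injective modules is \emph{precosilting} if $\Prod(\Omega)\subseteq\lp\Omega$. It is \emph{$(n+1)$-term} if it lies in degrees $0,\ldots,n$. A module is \emph{$n$-pre(co)tilting} if it is isomorphic in $\D(A)$ to an $(n+1)$-term pre(co)silting complex.
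\end{definition}

Unlike some authors, we do not require $\Sigma\rp$ to be closed under coproducts. A pre(co)silting complex is \emph{(co)silting} if and only if it (co)generates $\D(A)$, see \cite[Theorem 3.11]{BHM}. The \emph{$n$-(co)tilting modules} are the $n$-pre(co)tilting modules with this property. Two (co)silting complexes are \emph{equivalent} if they have the same orthogonal class. Every silting complex $\Sigma$ is \emph{of finite type}: the class $\Sigma\rp$ is an intersection of classes $P\rp$ with $P$ perfect \cite[Theorem 3.6]{MV}.

If $\Sigma\in\Add(\Sigma')$ for a silting complex $\Sigma'$, then $\Sigma\oplus\Sigma'$ is silting, and dually. We recognize this situation by the following standard argument.

\begin{lemma}\label{summand}
Let $\Sigma,\Sigma'$ be presilting complexes. If $\Sigma\in(\Sigma')\rp$ and every bounded complex in $(\Sigma')\rp$ lies in $\Sigma\rp$, then $\Sigma\in\Add(\Sigma')$. The dual claim holds for precosilting complexes.
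\end{lemma}
\begin{proof}
Complete the canonical map from the coproduct of copies of $\Sigma'$ indexed by $\Hom(\Sigma',\Sigma)$ to a triangle $K\to(\Sigma')^{(\varkappa)}\to\Sigma\to K[1]$. The long exact sequence gives $K\in(\Sigma')\rp$. Hence $\Hom(\Sigma,K[1])=0$, and the triangle splits.
\end{proof}

\subsection{Definable closures and pure-injectivity}\label{ss:def}
For a class $\cX\subseteq\D(A)$, let $\Def(\cX)$ consist of those $Y$ such that $\Hom(\varphi,Y)=0$ for each morphism $\varphi$ of perfect complexes with $\Hom(\varphi,X)=0$ for all $X\in\cX$. We will use the following properties, which are immediate from the definition.
\begin{itemize}
\item $\Def(\cX)$ is closed under summands, products, coproducts and direct limits of complexes. If $H^i$ vanishes on $\cX$, then it vanishes on $\Def(\cX)$.
\item $\Def(Y)=\Def(Y^{++})$, and $Y\in\Def(\cX)$ if and only if $Y^+\in\Def(\cX^+)$. Indeed, $\Hom(\RHom_A(P,A),Y^+)\cong\Hom(P,Y)^+$ for $P$ perfect.
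\item Restriction of scalars along a ring homomorphism takes $\Def(\cX)$ into the definable closure of the restriction of $\cX$.
\end{itemize}
An object $\Omega$ is \emph{pure-injective} if and only if each summation map $\Omega^{(\varkappa)}\to\Omega$ factors through $\Omega^\varkappa$, see \cite[Theorem 1.8]{Kr}. In that case $\Omega$ is a summand of $\Omega^{++}$, and $\lp\Omega$ is closed under direct limits of complexes.

\section{Presilting complexes and definable closures}

In this section $A$ is an arbitrary ring. The following lemma adapts the deconstruction argument of \cite{ST} to complexes; its last step is Shelah's singular compactness argument, cf.\ \cite{GT}. We include the proof, since our orthogonal classes need not be closed under coproducts.

\begin{lemma}\label{deconstruct}
Let $P$ be a bounded complex of free modules, and let $\cG\subseteq\D^{\leq0}\cap P\rp$ be a class closed under coproducts. Then $P$ is a transfinite extension of bounded complexes $Q$ of countably generated free modules such that $\cG\subseteq Q\rp$.
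\end{lemma}
\begin{proof}
Call a complex $Q$ \emph{$m$-good} if $\Hom(Q,G[i])=0$ for all $G\in\cG$ and $i>m$. Fix a homogeneous basis $B$ of $P$, and call $I\subseteq B$ \emph{closed} if it spans a subcomplex $P_I$. For closed sets $I\subseteq J$, the complex $P_J/P_I$ depends only on $J\setminus I$. An \emph{$m$-chain} from $I$ to $J$ is a continuous well-ordered chain of closed sets from $I$ to $J$ whose consecutive differences are countable and whose consecutive quotients are $m$-good. If one exists, then $P_J/P_I$ is $m$-good by Eklof's Lemma.

Given an $m$-chain $(J_\alpha)$ from $\emptyset$ to $J$ and $e\in J_{\alpha+1}\setminus J_\alpha$, let $c(e)$ be the countable set formed by $J_{\alpha+1}\setminus J_\alpha$ and the basis elements occurring in the differential of $e$. Call $I\subseteq J$ \emph{saturated} if $c(e)\subseteq I$ for all $e\in I$. Saturated sets are closed, unions of saturated sets are saturated, and every infinite subset of $J$ lies in a saturated set of the same size. For saturated $I\subseteq I'$, the sets $I\cup(I'\cap J_\alpha)$ form an $m$-chain from $I$ to $I'$.

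We show that whenever $P$ is $m$-good, there is an $m$-chain from $\emptyset$ to $B$; the case $m=0$ is the lemma. Keeping the range of degrees fixed, we use descending induction on $m$, and then induction on $\lambda=|B|$. The claim is trivial for large $m$ and for countable $\lambda$. Otherwise, fix an $(m+1)$-chain from $\emptyset$ to $B$, to which the word saturated will refer. For saturated $I$ the complex $P/P_I$ is $(m+1)$-good, so $P_I$ is $m$-good. Hence, for saturated $I\subseteq J$, the quotient $P_J/P_I$ is $m$-good if and only if every chain map $P_I\to G[m]$ with $G\in\cG$ extends to $P_J$.

\smallskip
\emph{Claim. Let $\varkappa$ be regular and uncountable, and let $(I_\alpha)_{\alpha<\varkappa}$ be a continuous chain of saturated sets of size less than $\varkappa$. Then the set $S$ of those $\alpha$ for which $P_{I_{\alpha+1}}/P_{I_\alpha}$ is not $m$-good is not stationary.}

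For $\alpha\in S$ choose $G_\alpha\in\cG$ and a chain map $u_\alpha\colon P_{I_\alpha}\to G_\alpha[m]$ which does not extend to $P_{I_{\alpha+1}}$. For $\alpha\notin S$ put $G_\alpha=0$ and $u_\alpha=0$. Extend $u_\alpha$ to a map $v_\alpha$ of graded modules on $P_{I_{\alpha+1}}$. Its differential $\partial v_\alpha$ in the Hom-complex vanishes on $P_{I_\alpha}$. We construct compatible chain maps $\xi_\beta\colon P_{I_\beta}\to\bigoplus_{\alpha<\beta}G_\alpha[m+1]$, taking unions at limit steps. As $P_{I_\beta}$ is $m$-good, $\xi_\beta$ is null-homotopic and so extends to $P_{I_{\beta+1}}$. We obtain $\xi_{\beta+1}$ by adding $\partial v_\beta$ as the $\beta$-th component.

The union of the $\xi_\beta$ is again null-homotopic, say equal to $\partial h$. The ordinals $\beta$ with $h(P_{I_\beta})\subseteq\bigoplus_{\alpha<\beta}G_\alpha[m]$ form a closed unbounded set. For such $\beta$ the component $h_\beta$ vanishes on $P_{I_\beta}$, so $v_\beta-h_\beta$ is a chain map on $P_{I_{\beta+1}}$ extending $u_\beta$. Thus $\beta\notin S$, which proves the Claim.

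\smallskip
Let $\lambda$ be regular. Write $B$ as the union of a chain as in the Claim, with $\varkappa=\lambda$. We can arrange that $\alpha\in S$ whenever $P_J/P_{I_\alpha}$ fails to be $m$-good for some saturated $J\supseteq I_\alpha$ of size less than $\lambda$, as this failure persists when $J$ is enlarged. On a closed unbounded set avoiding $S$ all the quotients are $m$-good, and the induction hypothesis applies to them.

Let $\lambda$ be singular. Call a saturated set $I$ of infinite size $\mu<\lambda$ \emph{stable} if $P_J/P_I$ is $m$-good for all saturated $J\supseteq I$ of size $\mu$. Every set of size $\mu$ lies in a stable set of size $\mu$, since otherwise we could build a chain of length $\mu^+$ with $S=\mu^+$. Choose a continuous increasing sequence of cardinals $(\mu_i)_{i<\cf\lambda}$ with supremum $\lambda$ and $\mu_0\geq\cf\lambda$. By recursion on $r<\omega$, choose stable sets $I_i^r=\{e^r_{i,\gamma}\mid\gamma<\mu_i\}$ of size $\mu_i$ and $m$-chains from $\emptyset$ to $I_i^r$, with associated functions $c_i$, as follows. The sets $I_i^0$ cover $B$, and $I_i^{r+1}$ contains
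\begin{enumerate}
\item[(a)] all $e^r_{j,\gamma}$ with $j<\cf\lambda$ and $\gamma<\min(\mu_i,\mu_j)$,
\item[(b)] all the sets $c_{i+1}(e)$ with $e\in I_i^r\cap I_{i+1}^r$.
\end{enumerate}
Moreover, the chain for $I_i^{r+1}$ continues the one for $I_i^r$; this is possible by stability and the induction hypothesis. By (a), the sets $I_i=\bigcup_rI_i^r$ form a continuous increasing chain with union $B$. By (b), $I_i$ is saturated with respect to the $m$-chain constructed for $I_{i+1}$. So there is an $m$-chain from $I_i$ to $I_{i+1}$, and we concatenate these with the chain for $I_0$.
\end{proof}

The countable case is handled by the Mittag-Leffler argument of \cite{BH}.

\begin{theorem}\label{definable}
Let $\Sigma$ be a bounded complex of projective modules, and let $\cG\subseteq\D^{\leq0}\cap\Sigma\rp$ be a class closed under coproducts. Then $\Def(\cG)\subseteq\Sigma\rp$.
\end{theorem}
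\begin{proof}
Adding a contractible complex, we may assume that $\Sigma$ has free terms. By Lemma~\ref{deconstruct} and Eklof's Lemma, we may assume that $\Sigma$ is the union of a chain $(Q_r)_{r<\omega}$ of subcomplexes spanned by finite subsets of a basis. For every $Y$ there is then an exact sequence
$$0\to{\varprojlim}^1\Hom(Q_r,Y[i-1])\to\Hom(\Sigma,Y[i])\to\varprojlim\Hom(Q_r,Y[i])\to0.$$
Taking a suitable coproduct, choose $G\in\cG$ with $\Def(G)=\Def(\cG)$. A tower $(M_r)$ is Mittag-Leffler if and only if ${\varprojlim}^1M_r^{(\omega)}=0$, see \cite{Em}. Putting $Y=G^{(\omega)}$, we find that the towers $\Hom(Q_r,G[i])$ are Mittag-Leffler for $i\geq0$. For $i>0$ their limit is zero, and hence so are their stable images.

Thus, given $r$ and $i\geq0$, there is $s\geq r$ such that for all $t\geq s$ the images of $\Hom(Q_s,G[i])$ and $\Hom(Q_t,G[i])$ in $\Hom(Q_r,G[i])$ agree, and they vanish if $i>0$. The agreement says that $\Hom(-,G[i])$ kills the composite $K\to Q_r\to Q_s$, where $K$ is the fibre of $Q_r\to Q_t$. The vanishing says that it kills $Q_r\to Q_s$. Both conditions pass to any $Y\in\Def(G)$, and the exact sequence gives $Y\in\Sigma\rp$.
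\end{proof}

\begin{corollary}\label{dual}
If $\Sigma$ is presilting, then $\Sigma^+$ is precosilting over $A^{op}$.
\end{corollary}
\begin{proof}
We have $\Hom((\Sigma^+)^\varkappa,\Sigma^+[i])\cong\Hom(\Sigma,(\Sigma^{(\varkappa)})^{++}[i])$. After a shift, Theorem~\ref{definable} applies to $\cG=\Add(\Sigma)$.
\end{proof}

On the cosilting side we use the counting argument of \cite{Ba,St} in the following form.

\begin{lemma}\label{counting}
Let $\Omega$ be a precosilting complex such that $\Hom(Y,\Omega[2])=0$ for all $Y\in\Def(\Omega)$. Then $\Omega$ is pure-injective.
\end{lemma}
\begin{proof}
Let $\lambda$ be an infinite regular cardinal, let $Y_\alpha$ $(\alpha<\lambda)$ be products of copies of $\Omega$, and let $Z$ be the quotient of $\prod_{\alpha<\lambda}Y_\alpha$ by the elements of bounded support. We first show that $\Hom(Z,\Omega[1])=0$.

Choose a strong limit cardinal $\mu$ of cofinality $\lambda$ exceeding $\lambda$, $|\Omega|$ and $|\prod Y_\alpha|$. The tree $\mathbb{T}$ of sequences in $\mu$ of length less than $\lambda$ has $\mu$ nodes and $\mu^\lambda=2^\mu$ branches. Put $N=\prod_{t\in\mathbb{T}}Y_{\operatorname{length}(t)}$. Let $U\subseteq N$ consist of the elements supported on finitely many branches, and let $V\subseteq U$ consist of those whose support has bounded height. Then $|V|\leq\mu$. Since distinct branches are eventually disjoint, $U/V\cong Z^{(2^\mu)}$.

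The complex $N/U$ is a direct limit of products of copies of $\Omega$, so we have $\Hom(N/U,\Omega[2])=0$. Together with $\Hom(N,\Omega[1])=0$, this gives $\Hom(U,\Omega[1])=0$. Hence there is a surjection
$$\Hom(V,\Omega)\to\Hom(Z,\Omega[1])^{2^\mu}.$$
Its source has at most $2^\mu$ elements, which forces $\Hom(Z,\Omega[1])=0$.

Now fix $\varkappa$. For $\alpha\leq\varkappa$, let $F_\alpha\subseteq\Omega^\varkappa$ consist of the elements whose support is contained in $\alpha$ up to a finite set. Then $F_0=\Omega^{(\varkappa)}$ and $F_{\alpha+1}=F_\alpha$. For a limit ordinal $\alpha$, the quotient $F_\alpha/\bigcup_{\beta<\alpha}F_\beta$ has the form $Z$ with $\lambda=\cf\alpha$. By Eklof's Lemma, $\Hom(\Omega^\varkappa/\Omega^{(\varkappa)},\Omega[1])=0$, so the summation map extends to $\Omega^\varkappa$.
\end{proof}

Theorem~\ref{definable} already settles the two-term case. The argument is close to those used for pure-injective modules in \cite{BK,Sc}.

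\begin{proposition}\label{twoterm}
If $A$ is right noetherian, then every $2$-term presilting complex $\Sigma$ is a direct summand of a $2$-term silting complex.
\end{proposition}
\begin{proof}
Put $T=H^0(\Sigma)$. An object $X\in\D^{\leq0}$ lies in $\Sigma\rp$ if and only if $H^0(X)$ does, and the modules in $\Sigma\rp$ are closed under quotients. Let $\cG$ be the class of quotients of modules in $\Def(T)$. Two applications of Theorem~\ref{definable} give $\Def(\cG)\subseteq\Sigma\rp$.

If $Y\in\Cogen(T^+)$, then $Y^+\in\cG$, and so
$$\Ext^1_{A^{op}}(Y,T^+)\subseteq\Hom(Y,\Sigma^+[1])\cong\Hom(\Sigma,Y^+[1])=0.$$
It follows that $\Cogen(T^+)$ is closed under extensions. Let $\mathcal{F}$ be the class of right modules all of whose finitely generated submodules lie in $\Cogen(T^+)$. As $A$ is right noetherian, $\mathcal{F}$ is a torsion-free class closed under direct limits. By \cite[\S3]{AH17}, every such class is dual to a silting class: there is a $2$-term silting complex $\Sigma'$ with $(\Sigma')\rp=\{X\in\D^{\leq0}\mid H^0(X)^+\in\mathcal{F}\}$. This class contains $\Sigma$. It lies in $\Sigma\rp$ because $\mathcal{F}\subseteq\Def(\cG^+)$. Now apply Lemma~\ref{summand}.
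\end{proof}

\section{The case of commutative noetherian rings}

\subsection{Commutative Algebra setup}\label{ss:setup}
In this section $A$ is commutative noetherian. We write $k(\pp)$ for the residue field at a prime $\pp$, and $E(A/\pp)$ for the injective envelope of $A/\pp$. We use the following standard facts.
\begin{itemize}
\item If $Y$ is bounded below, then $E(A/\pp)$ occurs in degree $i$ of the minimal injective resolution of $Y$ if and only if $\Ext^i_A(A/\pp,Y)_\pp\neq0$, see \cite{Fo}. In that case $k(\pp)[-i]$ is a summand of $\RHom_A(A/\pp,Y)_\pp$.
\item The module $E(A/\pp)$ is a transfinite extension of copies of $k(\pp)$. Let $\Omega$ and $J$ be complexes of injectives, with $\Omega$ bounded and $J$ bounded below. By Eklof's Lemma and brutal truncation, $J\in\lp\Omega$ provided that $k(\pp)[-i]\in\lp\Omega$ whenever $E(A/\pp)$ occurs in $J^i$.
\item The localizing subcategory generated by $X$ is generated by those $k(\pp)$ with $k(\pp)\Lo X\neq0$, see \cite{Ne}.
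\item For an ideal $I$, the local cohomology complex $\RG_I(A)$ is isomorphic to a presilting complex concentrated in non-negative degrees. Indeed, it is represented by a telescope complex, and $\RHom_A(\RG_I(A),\RG_I(A)^{(\varkappa)})$ is the $I$-adic completion of $A^{(\varkappa)}$, see \cite{GM}.
\end{itemize}

A \emph{monotone perversity} is an order-preserving function $f\colon\Spec(A)\to\ZZ$. Put
\begin{align*}
\cV_f&=\{Y\mid\RHom_A(A/\pp,Y)\in\D^{\geq f(\pp)}~\forall\pp\},\\
\cY_f&=\{X\mid A/\pp\Lo X\in\D^{\leq-f(\pp)}~\forall\pp\}=\{X\mid X^+\in\cV_f\}.
\end{align*}

\begin{theorem}[\cite{APST,AH21,HN}; see also \cite{HNS} and {\cite[\S3]{HHZ}}]\label{classification}
For every bounded monotone perversity $f$ there are a silting complex $\Sigma_f$ and a cosilting complex $\Omega_f$ with $\Sigma_f\rp=\cY_f$ and $\lp\Omega_f=\cV_f$. Up to equivalence, all silting and cosilting complexes arise in this way. If $0\leq f\leq n$, then $\cY_f\subseteq\D^{\leq0}$, $\cV_f\subseteq\D^{\geq0}$, and both complexes can be chosen $(n+1)$-term. The $n$-tilting and $n$-cotilting modules correspond to those $f$ with $0\leq f(\pp)\leq\min(n,\depth A_\pp)$ for all $\pp$.
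\end{theorem}

\subsection{Pure-injectivity of precosilting complexes}
For an $(n+1)$-term precosilting complex $\Omega$ we put
$$\cW(\Omega)=\{\RHom_A(X,\Omega)\mid X\in\D^{\leq0}\},\qquad\cZ(\Omega)=\Def(\cW(\Omega)).$$
Both classes lie in $\D^{\geq0}$ and are closed under products and the shift $[-1]$. The second is closed under localization, as it is closed under direct limits.

\begin{lemma}\label{W}
Let $\Omega$ be an $(n+1)$-term precosilting complex.
\begin{enumerate}
\item[$(i)$] $\cW(\Omega)\subseteq\lp\Omega$.
\item[$(ii)$] For a commutative $A$-algebra $B$, the complex $\Omega_B=\Hom_A(B,\Omega)$ is precosilting over $B$, and restriction takes $\cZ(\Omega_B)$ into $\cZ(\Omega)$.
\item[$(iii)$] $\cZ(\Omega)$ is closed under $\RHom_A(M,-)$ for every finitely generated module $M$.
\item[$(iv)$] If $k(\pp)[-i]\in\cZ(\Omega)$, then $k(\pp)[-i]$ is a summand of $W_\pp$ for some complex $W\in\cW(\Omega)$ of $A/\pp$-modules.
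\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Brutally truncating a free resolution of $X$ exhibits $\RHom_A(X,\Omega)$ as a finite extension of complexes $\Omega^\varkappa[-j]$ with $j\geq0$ and an object of $\D^{\geq n}$. All of these lie in $\lp\Omega$.

$(ii)$ We have $\RHom_B(Y,\Omega_B)\cong\RHom_A(Y,\Omega)$ for $Y\in\D(B)$. So $\cW(\Omega_B)$ restricts into $\cW(\Omega)$, and both claims follow from $(i)$ and \S\ref{ss:def}.

$(iii)$ Fix a morphism $\varphi$ of perfect complexes. Let $F$ be a sufficiently long brutal truncation of a resolution of $M$ by finitely generated free modules. Then $\Hom(\varphi,\RHom_A(M,Y))$ identifies with $\Hom(\varphi\otimes_AF,Y)$ for all $Y\in\D^{\geq0}$. Now use that $\cW(\Omega)$ is closed under $\RHom_A(M,-)$.

$(iv)$ Let $x\in A\setminus\pp$. By the same truncation argument, if $x$ killed $\Ext_A^i(A/\pp,-)$ on $\cW(\Omega)$, it would do so on $\cZ(\Omega)$. This fails for $k(\pp)[-i]$, so there is $W_x\in\cW(\Omega)$ with $x\Ext_A^i(A/\pp,W_x)\neq0$. Put $W=\RHom_A(A/\pp,\prod_xW_x)$. Then $H^i(W)$ has an element with annihilator $\pp$, and $W_\pp$ is a complex of $k(\pp)$-vector spaces.
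\end{proof}

\begin{theorem}\label{pureinj}
Every $(n+1)$-term precosilting complex $\Omega$ over a commutative noetherian ring is pure-injective and satisfies $\cZ(\Omega)\subseteq\lp\Omega$.
\end{theorem}
\begin{proof}
By Lemma~\ref{counting} it suffices to prove the inclusion. If $E(A/\qq)$ occurs in degree $i$ of the minimal injective resolution of an object of $\cZ(\Omega)$, then $k(\qq)[-i]\in\cZ(\Omega)$ by Lemma~\ref{W}$(iii)$. So if the inclusion fails, there is a prime $\pp$ such that some shift of $k(\pp)$ lies in $\cZ(\Omega)$ but not in $\lp\Omega$. Choose $\pp$ maximal with this property.

Let $Y\in\cZ(\Omega)$ be a complex of $A/\pp$-modules, with minimal injective resolution $J$ over $A$. The kernel of the surjection $J\to J_\pp$ involves only primes $\qq\supsetneq\pp$, so it lies in $\lp\Omega$ by maximality. Therefore
\begin{equation}\label{generic}
\Hom(Y,\Omega[2])\cong\Hom(Y_\pp,\Omega[2]).
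\end{equation}
Applying \eqref{generic} to the complexes $W$ of Lemma~\ref{W}$(iv)$, we see that $\Hom(-,\Omega[2])$ vanishes on every shift of $k(\pp)$ lying in $\cZ(\Omega)$. For arbitrary $Y$ as above, $Y_\pp$ is a coproduct of such shifts, and so \eqref{generic} gives $\Hom(Y,\Omega[2])=0$.

By Lemma~\ref{W}$(ii)$, the complex $\Omega_{A/\pp}$ now satisfies the hypothesis of Lemma~\ref{counting} over $A/\pp$, and is thus pure-injective. Hence $\lp\Omega_{A/\pp}$ is closed under localization. For the complexes $W$ of Lemma~\ref{W}$(iv)$ we get $W_\pp\in\lp\Omega$, contrary to the choice of $\pp$.
\end{proof}

\subsection{Rigidity along the diagonal}
Given a homomorphism $\alpha\colon A\to S$ of commutative rings, we write $\Omega_\alpha$ for the complex $\Hom_A(S,\Omega)$ of injective $S$-modules, with $S$ viewed as an $A$-module through $\alpha$.

\begin{lemma}\label{rigid}
Let $\Omega$ be an $(n+1)$-term precosilting complex, and let $\alpha,\beta\colon A\to S$ be homomorphisms of commutative rings which agree modulo a nilpotent ideal $N$. Then $\Omega_\alpha\cong\Omega_\beta$ as complexes of $S$-modules.
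\end{lemma}
\begin{proof}
In both complexes, the subcomplex annihilated by $N$ is $\Omega_0=\Hom_A(S/N,\Omega)$. The quotient $\Omega_\alpha/\Omega_0$ has a finite filtration with factors $W_j=\Hom_A(N^j/N^{j+1},\Omega)$, on which $\alpha$ and $\beta$ induce the same $A$-module structure. By Lemma~\ref{W}$(i)$,
$$\Hom_{\D(S)}(W_j,\Omega_\beta[1])\cong\Hom_{\D(A)}(W_j,\Omega[1])=0.$$
So the inclusion $\Omega_0\to\Omega_\beta$ extends to a chain map $u\colon\Omega_\alpha\to\Omega_\beta$. As $N$ is nilpotent, $\Omega^i_\alpha$ and $\Omega^i_\beta$ are both injective envelopes of $\Omega_0^i$. Hence each $u^i$ is an isomorphism.
\end{proof}

The next result is the only place where the field is used.

\begin{proposition}\label{key}
Assume that $A$ contains a field. Let $\Omega$ be an $(n+1)$-term precosilting complex, let $\pp$ be a prime with $\RHom_A(A/\pp,\Omega)\neq0$, and let $g$ be the least integer with $\Ext^g_A(A/\pp,\Omega)\neq0$. Then $E(A/\pp)[-g]\in\cZ(\Omega)$.
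\end{proposition}
\begin{proof}
\emph{Step 1. If $A$ is complete local and $\PP$ is a prime with $\Ext^g_A(A/\PP,\Omega)_\PP\neq0$, then $E(A/\PP)[-g]\in\cZ(\Omega)$.}

Choose a coefficient field $k$ of $A$ and a presentation $A/\PP=k[[y]]/\mathfrak{b}$, where $y=(y_1,\ldots,y_r)$. Consider the noetherian local ring
$$C=A[[y]]/\mathfrak{b}A[[y]]=A\,\widehat{\otimes}_k\,A/\PP.$$
Let $\alpha\colon A\to C$ be induced by the inclusion of constants, and let $\beta$ be the composite $A\to A/\PP=k[[y]]/\mathfrak{b}\to C$. Each $C/(y)^jC\cong A\otimes_kk[[y]]/(\mathfrak{b}+(y)^j)$ is free over $A$ through $\alpha$, so $\alpha$ is flat by Krull's intersection theorem. Sending each $y_i$ to its class defines a surjection $\pi\colon C\to A/\PP$ such that $\pi\alpha=\pi\beta$ is the canonical map. Put
$$\Delta=\ker\pi,\qquad S_j=C/\Delta^j,\qquad L=C_\Delta,\qquad L_j=L/\Delta^jL.$$
The ring $S_j$ is a finitely generated $A$-module through both $\alpha$ and $\beta$. Since $\Delta$ is nilpotent in $S_j$, localizing an $S_j$-module at $\Delta$ is the same as localizing it at $\PP$ through either map. The map $\beta$ makes $k(\PP)$ a coefficient field of $L$.

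Apply Lemma~\ref{rigid} to $S_j$ and localize at $\Delta$. Through $\alpha$, the complex $(\Omega_\alpha)_\Delta$ is $\RHom_A(S_j,\Omega)_\PP$, which lies in $\cZ(\Omega)$ by Lemma~\ref{W}$(iii)$. On the other hand, $\beta$ factors through $A/\PP$, so
$$(\Omega_\beta)_\Delta\cong\Hom_{k(\PP)}\bigl(L_j,\Hom_A(A/\PP,\Omega)_\PP\bigr).$$
The complex of vector spaces $\Hom_A(A/\PP,\Omega)_\PP$ has $k(\PP)[-g]$ as a summand. So, putting $E_j=\Hom_{k(\PP)}(L_j,k(\PP))$, the complex of $L_j$-modules $(\Omega_\beta)_\Delta\cong(\Omega_\alpha)_\Delta$ has $E_j[-g]$ as a summand. We conclude that $E_j[-g]$, viewed over $A$ through $\alpha$, lies in $\cZ(\Omega)$.

The same then holds for $E[-g]$, where $E=\varinjlim E_j$ is the injective envelope of the residue field of $L$. As $\alpha\colon A\to L$ is flat, $E$ is an injective $A$-module. It contains $k(\PP)$, so it has $E(A/\PP)$ as a summand.

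\smallskip
\emph{Step 2. The general case.}
By Theorem~\ref{pureinj}, the non-zero module $H=\Ext^g_A(A/\pp,\Omega)$ is a summand of $\Ext^g_A(A/\pp,\Omega^{++})\cong H^{++}$, and so it is pure-injective. As the residue fields generate $\D(A)$, there is a prime $\qq$ with $\RHom_A(k(\qq),H)\neq0$, and then $\RHom_A(A_\qq,H)\neq0$. Since $A_\qq$ is flat and $H$ is pure-injective, this means that $\Hom_A(A_\qq,H)\neq0$. Let $B$ be the completion of $A_\qq$. The embedding $A_\qq\to B$ is pure, so $H'=\Hom_A(B,H)\neq0$.

The complex
$$\RHom_B(B/\pp B,\Omega_B)\cong\RHom_A(B,\RHom_A(A/\pp,\Omega))$$
has its lowest cohomology $H'$ in degree $g$. Choose an associated prime $\PP$ of the $B$-module $H'$. Then $\PP\supseteq\pp B$, and $\Ext^g_B(B/\PP,\Omega_B)\cong\Hom_B(B/\PP,H')$ has non-zero localization at $\PP$. By Step 1 and Lemma~\ref{W}$(ii)$, we have $E_B(B/\PP)[-g]\in\cZ(\Omega)$.

As $B$ is flat over $A$, the $A$-module $E_B(B/\PP)$ is injective, and so has $E(A/\pp')$ as a summand, where $\pp'\supseteq\pp$ is the contraction of $\PP$. Finally, $E(A/\pp')$ is an injective cogenerator over $A_{\pp'}$, so $E(A/\pp)\in\Prod(E(A/\pp'))$.
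\end{proof}

\subsection{The completion theorem}

\begin{lemma}\label{criterion}
Let $f$ be a monotone perversity with $0\leq f\leq n$, and let $\mathcal{E}_f$ be the set of the complexes $E(A/\pp)[-i]$ with $f(\pp)\leq i<n$.
\begin{enumerate}
\item[$(i)$] Let $\Sigma\in\cY_f$ be an $(n+1)$-term presilting complex. If $\mathcal{E}_f\subseteq\Def(\cG^+)$ for some class $\cG\subseteq\D^{\leq0}\cap\Sigma\rp$ closed under coproducts, then $\Sigma\in\Add(\Sigma_f)$.
\item[$(ii)$] Let $\Omega\in\cV_f$ be an $(n+1)$-term precosilting complex. If $\mathcal{E}_f\subseteq\lp\Omega$, then $\Omega\in\Prod(\Omega_f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Brutal truncation of the minimal injective resolution shows that every object of $\cV_f$ is a finite extension of coproducts of objects of $\mathcal{E}_f$ and an object of $\D^{\geq n}$. In case $(ii)$ this gives $\cV_f\subseteq\lp\Omega$, and Lemma~\ref{summand} applies.

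In case $(i)$, let $X\in\cY_f$ and apply the same observation to $X^+$. We find that $X^{++}$ is a finite extension of objects of $\Def(\cG)$ and an object of $\D^{\leq-n}$. Both classes are closed under coproducts and lie in $\Sigma\rp$, the first by Theorem~\ref{definable}. Thus $\Add(X^{++})\subseteq\Sigma\rp$. Since $X\in\Def(X^{++})$, a second application of Theorem~\ref{definable} gives $X\in\Sigma\rp$. Again Lemma~\ref{summand} applies.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $A$ be a commutative noetherian ring containing a field.
\begin{enumerate}
\item[$(i)$] Every $(n+1)$-term presilting complex $\Sigma$ is a direct summand of an $(n+1)$-term silting complex. More precisely, $\Sigma\in\Add(\Sigma_f)$ for
$$f(\pp)=\min\bigl(\{n\}\cup\{i\mid\Tor_i^A(A/\pp,\Sigma)\neq0\}\bigr).$$
\item[$(ii)$] Every $(n+1)$-term precosilting complex $\Omega$ is a direct summand of an $(n+1)$-term cosilting complex. More precisely, $\Omega\in\Prod(\Omega_f)$ for
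$$f(\pp)=\min\bigl(\{n\}\cup\{i\mid\Ext^i_A(A/\pp,\Omega)\neq0\}\bigr).$$
\end{enumerate}
\end{theorem}
\begin{proof}
$(ii)$ For $\pp\subseteq\qq$ we have $\RHom_A(A/\qq,\Omega)\cong\RHom_{A/\pp}(A/\qq,\Omega_{A/\pp})$, so $f$ is monotone. Clearly $0\leq f\leq n$ and $\Omega\in\cV_f$. Proposition~\ref{key} and Theorem~\ref{pureinj} give $\mathcal{E}_f\subseteq\cZ(\Omega)\subseteq\lp\Omega$, so Lemma~\ref{criterion}$(ii)$ applies.

$(i)$ By Corollary~\ref{dual}, $\Omega=\Sigma^+$ is precosilting. It defines the same function $f$, so $f$ is monotone and $\Sigma\in\cY_f$. The class $\cG=\{X\Lo\Sigma\mid X\in\D^{\leq0}\}$ is closed under coproducts. It lies in $\Sigma\rp$, because its objects are finite extensions of complexes $\Sigma^{(\varkappa)}[j]$ with $j\geq0$ and an object of $\D^{\leq-n}$. Since $\cG^+=\cW(\Omega)$, Proposition~\ref{key} gives $\mathcal{E}_f\subseteq\Def(\cG^+)$, and Lemma~\ref{criterion}$(i)$ applies.
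\end{proof}

The \emph{fibre set} of a presilting complex $\Sigma$ is the set of pairs $(\pp,i)$ with $\Tor_i^A(k(\pp),\Sigma)\neq0$. For a precosilting complex $\Omega$ we use $\Ext^i_A(k(\pp),\Omega)$ instead. The following shows that this is a complete invariant. We do not determine here which sets occur.

\begin{corollary}\label{fibres}
Assume that $A$ contains a field. The fibre set of a pre(co)silting complex is the graph of a partially defined function $\Spec(A)\to\ZZ$. Presilting complexes with the same fibre set have the same class $\Add(\Sigma)$, and precosilting complexes with the same fibre set have the same class $\Prod(\Omega)$.
\end{corollary}
\begin{proof}
After a common shift, all the complexes involved are $(n+1)$-term. If $(\pp,i)$ lies in the fibre set of $\Omega$, then $k(\pp)[-i]$ is a summand of $\RHom_A(k(\pp),\Omega)\in\lp\Omega$. So $(\pp,j)$ does not lie in it for $j>i$. As $\Sigma$ and $\Sigma^+$ have the same fibre set, the first claim follows.

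Let $Y\in\lp\Omega$ be bounded. Then $\RHom_A(A/\pp,Y)\in\lp\Omega$ by brutal truncation, and the same holds for its localization at $\pp$ by Theorem~\ref{pureinj}. Hence a bounded complex $Y$ lies in $\lp\Omega$ if and only if $k(\pp)[-i]\in\lp\Omega$ whenever $\Ext^i_A(A/\pp,Y)_\pp\neq0$. This condition depends only on the fibre set, so Lemma~\ref{summand} proves the precosilting case.

Let $\Sigma$ and $\Sigma'$ have the same fibre set. Then $\Prod(\Sigma^+)=\Prod((\Sigma')^+)$, so Theorem~\ref{main} places both in the same class $\Add(\Sigma_f)$. The cohomology functor $h$ of the t-structure of $\Sigma_f$ identifies $\Add(\Sigma_f)$ with the projective objects of the heart \cite[\S4]{PV}. Let $X$ be the quotient of $h(\Sigma')$ by the trace of $h(\Sigma)$. Then $\Hom(\Sigma,X[i])=0$ for all $i$. As $\Sigma$ and $\Sigma'$ generate the same localizing subcategory, $\Hom(\Sigma',X)=0$, whence $X=0$. Thus $\Sigma'\in\Add(\Sigma)$, and we conclude by symmetry.
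\end{proof}

\subsection{Complements to pretilting modules}
Recall that $A$ satisfies $(S_n)$ if $\depth A_\pp\geq\min(n,\operatorname{ht}\pp)$ for all $\pp$.

\begin{theorem}\label{modules}
Let $A$ be a commutative noetherian ring containing a field.
\begin{enumerate}
\item[$(i)$] Every $n$-pretilting module is a direct summand of an $n$-tilting module if and only if $A$ satisfies $(S_n)$.
\item[$(ii)$] Every $n$-precotilting module is a direct summand of an $n$-cotilting module if and only if $\grade\pp\geq\min(n,\depth A_\pp)$ for all $\pp$.
\end{enumerate}
In particular, both completion properties hold for all $n$ if $A$ is Cohen--Macaulay.
\end{theorem}
\begin{proof}
Put $h(\pp)=\min(n,\grade\pp)$. As $\grade\pp=\min\{\depth A_\qq\mid\qq\supseteq\pp\}$, the $n$-(co)tilting modules correspond to the monotone perversities between $0$ and $h$.

$(i)$ Assume $(S_n)$, and let $T$ be $n$-pretilting, with perversity $f$ as in Theorem~\ref{main}. By Hrbek and Le Gros \cite{HLG}, the right $\Ext$-orthogonal of all modules of projective dimension at most $n$ is of finite type, that is, an $n$-tilting class. So it contains $\Add(\Sigma_h)$. Iterating the triangles from the proof of Lemma~\ref{summand}, each object of $\cY_h$ is a finite extension of objects of $\Add(\Sigma_h)[j]$ with $j\geq0$ and an object of $\D^{\leq-n}$. Hence $\cY_h\subseteq T\rp$, and also $\cY_f\subseteq T\rp$ by Theorem~\ref{main}.

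Put $g=\min(f,h)$ and $\cG=\{X\oplus X'\mid X\in\cY_f,~X'\in\cY_h\}$. Then $T\in\cY_g$. Each $Y\in\mathcal{E}_g=\mathcal{E}_f\cup\mathcal{E}_h$ satisfies $Y^+\in\cG$, and so lies in $\Def(\cG^+)$. By Lemma~\ref{criterion}, $T\in\Add(\Sigma_g)$, and $\Sigma_g$ is an $n$-tilting module.

If $(S_n)$ fails, there is a prime $\pp$ with $t=\grade\pp<\min(n,\operatorname{ht}\pp)$. Let $\mathbf{x}$ be a maximal regular sequence in $\pp$, and let $\qq\supseteq\pp$ be associated to $A/(\mathbf{x})$. Then $\depth A_\qq=t$, and the local ring $B=A_\qq/(\mathbf{x})$ has positive dimension. Choose $y\in\qq$ which is not nilpotent in $B$. The module $T=H^t_{(\mathbf{x})}(A)[y^{-1}]$ has projective dimension at most $t+1\leq n$, and it is pretilting by \S\ref{ss:setup} applied to $A[y^{-1}]$. Suppose that $T\in\Add(\Sigma_g)$ with $g\leq h$. For every $B$-module $M$ we have $M[t]\in\cY_g$, so
$$\Ext^1_B(B[y^{-1}],M)\cong\Hom_{\D(A)}(T,M[t+1])=0.$$
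Then $B[y^{-1}]$ is a non-zero free $B$-module on which $y$ acts invertibly, which is absurd.

$(ii)$ Assume the inequality, and let $C$ be $n$-precotilting, with perversity $f$. The module $C^+$ has finite flat dimension, so $\Tor^A_j(k(\pp),C^+)=0$ for $j>\depth A_\pp$ by the Auslander--Buchsbaum formula of \cite{Fo}. As $C$ is a summand of $C^{++}$, also $\Ext^j_A(k(\pp),C)=0$ for such $j$. If $h(\pp)\leq i<n$, then $\depth A_\pp\leq i$ by assumption, so $\mathcal{E}_h\subseteq\lp C$. Theorem~\ref{main} and Lemma~\ref{criterion} now give $C\in\Prod(\Omega_{\min(f,h)})$.

Conversely, let $t=\grade\pp<\min(n,\depth A_\pp)$, and choose a regular sequence $\mathbf{x}$ of length $t+1$ in $\pp A_\pp$. By Corollary~\ref{dual}, $C=H^{t+1}_{(\mathbf{x})}(A_\pp)^+$ is $n$-precotilting over $A_\pp$, and hence over $A$. We have $\Ext_A^{t+1}(k(\pp),C)\neq0$, whereas $k(\pp)[-t]\in\cV_g$ for every $g\leq h$. So $C\notin\Prod(\Omega_g)$.
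\end{proof}

\subsection{Failure of completion in mixed characteristic}
In this subsection, let $A=\ZZ[x_1,\ldots,x_6]$. Let $\Theta$ be the six-vertex triangulation of the real projective plane. Any two vertices are joined by an edge, and a triple of vertices is a face exactly when the complementary triple is not. Reisner's ideal $I$ is generated by the ten cubic monomials given by the triples which are not faces. The following computation is known, cf.\ \cite{Mu,DSZ}.

\begin{lemma}\label{reisner}
We have $H^j_I(A)=0$ for $j\neq3,4$. The abelian group $H^3_I(A)$ is free, and $H^4_I(A)$ is non-zero and killed by $2$.
\end{lemma}
\begin{proof}
Consider the component of degree $a\in\ZZ^6$ of the \v{C}ech complex on the ten generators, and put $V=\{v\mid a_v<0\}$. It is acyclic if $V=\emptyset$. Otherwise its $j$-th cohomology is $\widetilde{H}^{j-2}(\bigcup_{v\in V}K_v;\ZZ)$, where $K_v$ is the simplex on the generators not divisible by $x_v$. The nerve of this cover is the induced subcomplex $\Theta_V$. If $V$ is a proper subset, then $\Theta_V$ is a connected proper subcomplex of the surface, so it is homotopy equivalent to a graph and contributes a free group to $H^3_I(A)$. If $V$ contains all vertices, the only contribution is $\ZZ/2$, for $j=4$.
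\end{proof}

\begin{theorem}\label{mixed}
Let $A=\ZZ[x_1,\ldots,x_6]$, let $Q$ be its field of fractions, and put $J=I+2A$.
\begin{enumerate}
\item[$(i)$] The module $T=H^4_J(A)\oplus A[\frac12]$ is $4$-pretilting, and it is not a direct summand of any silting complex.
\item[$(ii)$] The complex $\Omega=(\RG_I(A)[4])^+\oplus Q[-1]$ is precosilting, and it is not a direct summand of any cosilting complex.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)$ Put $M=H^4_J(A)$. Since $\RG_J=\RG_{2A}\circ\RG_I$, Lemma~\ref{reisner} gives $\RG_J(A)\cong M[-4]$ and an exact sequence
$$0\to H^3_I(A)\otimes_\ZZ\ZZ[\tfrac12]/\ZZ\to M\to H^4_I(A)\to0.$$
Thus $M$ is $4$-pretilting and $4M=2M\neq M$. The module $A[\frac12]$ is $1$-pretilting, and $\RHom_A(M,A[\frac12]^{(\varkappa)})=0$ because $M[\frac12]=0$. The remaining group $\Ext^1_A(A[\frac12],M^{(\varkappa)})$ is ${\varprojlim}^1$ of the tower given by multiplication by $2$ on $M^{(\varkappa)}$. This tower is Mittag-Leffler, since $2M=4M$. Hence $T$ is $4$-pretilting.

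Suppose that $T\in\Add(\Sigma_f)$, and let $\pp=2A$. As $M\in\cY_f$ and $M/\pp M\neq0$, we have $f(\pp)\leq0$. By monotonicity $A_\pp\in\cY_f\subseteq T\rp$. But $\Ext^1_A(A[\frac12],A_\pp)\cong\widehat{A_\pp}/A_\pp$ is non-zero, because $A_\pp$ is a countable discrete valuation ring with uniformizer $2$.

$(ii)$ The complex $\Omega'=(\RG_I(A)[4])^+$ is precosilting by Corollary~\ref{dual}. It lies in $\D^{\geq0}$, and $H^0(\Omega')$ is non-zero and killed by $2$. For $i>0$ we get
$$\Hom((\Omega')^\varkappa,Q[i-1])\cong\Hom_A(H^{1-i}(\Omega')^\varkappa,Q)=0.$$
Also $\RHom_A(Q^\varkappa,\Omega')=0$, as $Q\Lo\RG_I(A)=0$. So $\Omega$ is precosilting. If $\Omega\in\Prod(\Omega_f)$, then $H^0(\Omega)\neq0$ forces $f(0)\leq0$, and so $Q\in\cV_f\subseteq\lp\Omega$. This is false, since $Q[-1]$ is a summand of $\Omega$.
\end{proof}

\section{Failure of completion over other rings}

Proposition~\ref{twoterm} does not extend to three terms, even over rings containing a field. We begin with a commutative example.

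\begin{example}\label{valuation}
Let $(A,\mathfrak{m},k)$ be a valuation domain containing a field, with value group $\mathbb{Q}$. The ideal $\mathfrak{m}$ is flat, countably generated and idempotent. So $k$ has projective dimension $2$ and $k\Lo k\cong k$, which shows that $k$ is $2$-pretilting. If $P$ is a minimal perfect complex with $k\in P\rp$, then $P$ has no terms in negative degrees, and $P\rp$ contains all modules. If $k$ were a summand of a silting complex, the finite type property would therefore make $k$ projective.
\end{example}

\begin{construction}\label{constr}
Let $k$ be any field, and put
$$R=k\langle a,b,c\rangle/(ab,\,ac-ca),\qquad T=R\otimes_{k[a]}k[a,a^{-1}].$$
The reductions $ab\mapsto0$ and $ac\mapsto ca$ have no overlaps, so $R$ is a free right $k[a]$-module on the words $w$ in $b$ and $c$. Thus $T$ has the $k$-basis $wa^j$ with $j\in\ZZ$. The element $a$ sends $c^ia^j$ to $c^ia^{j+1}$ and kills all other basis elements.

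Let $\Lambda$ be the algebra of the quiver with arrows $t,a,b,c\colon0\to1$ and $t',a',c'\colon1\to2$, bound by the relations
$$a't=t'a,\qquad c't=t'c,\qquad a'c=c'a,\qquad a'b=0.$$
It has dimension $18$ and global dimension two. For an $R$-module $X$, let $FX$ be the representation with $X$ at each vertex, in which $t,t'$ act as the identity and the other arrows act as the corresponding elements of $R$. The functor $F$ is exact and fully faithful, and it preserves products and direct limits. Its essential image consists of the representations with $t$ and $t'$ invertible. This class is closed under extensions, so $F$ induces isomorphisms on $\Ext^1$.
\end{construction}

\begin{theorem}\label{algebra}
The $R$-module $T$ is $1$-pretilting, and the $\Lambda$-module $FT$ is $2$-pretilting. Neither is a direct summand of a silting complex.
\end{theorem}
\begin{proof}
For an $R$-module $Y$ we have $\Ext^i_R(T,Y)\cong\Ext^i_{k[a]}(k[a,a^{-1}],Y)$. This vanishes for $i>1$, and for $i=1$ it is ${\varprojlim}^1$ of the tower given by multiplication by $a$ on $Y$. As $aT=a^2T$, the module $T$ is $1$-pretilting.

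For $FT$ it remains to check that $\Ext^2_\Lambda(FT,FY)=0$. With $H=\Hom_k(T,Y)$, this group is the cokernel of the map $H^7\to H^4$ obtained by linearizing the four relations. The first two components can be prescribed using the entries at $a'$ and $c'$. Placing $\delta\in H$ at $a$ and $a'$, and zero elsewhere, gives $(0,0,\delta c-c\delta,\delta b)$. Since $T$ is free over $k\langle b,c\rangle$, the equations $\delta c-c\delta=u$ and $\delta b=v$ can be solved for any $u,v\in H$ by recursion on the length of words. So the map is surjective.

Suppose that $T$ or $FT$ is a summand of a silting complex $\Sigma$. Let $\cX$ be the class of $R$-modules $X$ with $X\in\Sigma\rp$, or with $FX\in\Sigma\rp$, respectively. It contains $T$, and $\Ext^1_R(T,-)$ vanishes on it. It is closed under extensions and products and, by finite type, under direct limits and coproducts.

Consider the reduced power
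$$X=\varinjlim_{0\neq p\in k[c]}\ \prod_{0\neq g\in pk[c]}T\ \in\cX.$$
For $r\in k(c)$ let $\iota(r)\in X$ be the class of the family $(rg\cdot b)_g$, where $g$ runs over the non-zero multiples of a denominator of $r$. Then $\iota\colon k(c)\to X$ is $k[c]$-linear and $a\iota=0$. Let $U=aX+\sum_{i\geq0}c^ibX$, a $k[c]$-submodule of $X$. Each element of $U$ is represented by a family in $aT+\sum_{i\leq d}c^ibT$ for a fixed $d$. For $r\neq0$, the degree of $rg$ is unbounded as $g$ runs over any non-zero ideal, so $\iota(r)\notin U$. Since $k(c)$ is injective over $k[c]$, there is a $k[c]$-linear map $\rho\colon X\to k(c)$ with $\rho\iota=1$ and $\rho(U)=0$. The idempotent $\theta=\iota\rho$ satisfies
$$\theta b=0,\qquad\theta a=a\theta=0,\qquad\theta c=c\theta.$$

Hence $X_j=X\otimes_kk[\varepsilon]/(\varepsilon^j)$ is an $R$-module, with $b,c$ acting as before and $a$ acting as $a+\varepsilon\theta$. It is an iterated extension of $j$ copies of $X$, so $Y=\bigoplus_jX_j\in\cX$. The summand $\theta X_j$ of the $k[a]$-module $X_j$ is non-zero and free over $k[a]/(a^j)$. So $N=\bigoplus_jk[a]/(a^j)$ is a $k[a]$-summand of $Y$. As $N$ is not $a$-adically complete, $\Ext^1_{k[a]}(k[a,a^{-1}],N)\neq0$. Therefore $\Ext^1_R(T,Y)\neq0$, a contradiction.
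\end{proof}

\end{document}
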